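\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{Tight Error Correction Guarantees for Majority Logic Decoding under Data-Dependent Gate Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The worst-case performance of an iterative majority logic decoder is analyzed for hardware whose gates can fail when their inputs change. For a low-density parity-check (LDPC) code of length $n$ on a $(\gamma,\rho,\alpha,\delta)$ expander, the known guarantee requires $\delta>7\gamma/8$ and reliable majority gates, and covers fewer than $3\alpha n/8$ errors. It is proven that $\delta>\gamma-\lceil\gamma/2\rceil/2$ suffices, that the majority gates may also fail, and that $(\gamma+1)(\lfloor\alpha n\rfloor-1)/(8(\gamma-\delta))$ errors are corrected in $O(\log n)$ iterations. Each XOR failure inherited from the previously decoded word costs less than $2/\gamma$ errors. Converse bounds are derived that hold even for perfect gates. The expansion condition is necessary for every $\gamma\geq5$, and the number of errors is asymptotically optimal when $\gamma-\delta$ grows faster than $\log\gamma$. For fixed $\gamma-\delta$, the optimal number is found up to a power of $\log\gamma$. A bound in terms of girth is also given, and it is exact for infinitely many left-degrees at girths $8$, $12$, $16$ and $24$.
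\end{abstract}

\begin{IEEEkeywords}
Data-dependence, expander codes, faulty hardware, guaranteed error correction, majority logic decoding, timing errors.
\end{IEEEkeywords}

\section{Introduction}

Lowering the supply voltage of a digital circuit saves energy, but it slows the gates down, so that some outputs are read before they settle. A decoder built in such a technology has to remove the channel errors while making errors of its own.

The study of computation with unreliable gates goes back to von Neumann \cite{vN}, in whose model gates fail independently of each other and of the data. Taylor \cite{Taylor} and Kuznetsov \cite{Kuz} used LDPC codes to build reliable memories from such gates. Varshney \cite{Varshney} extended density evolution to noisy decoders, and Chilappagari and Vasi\'c \cite{CV} analyzed memories based on expanders in which a bounded fraction of components fails.

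Timing failures behave differently, since they are triggered by switching. Amaricai \emph{et al.} \cite{Amaricai} proposed models in which a gate can fail only when its output should change. For random channel errors, Dupraz \emph{et al.} \cite{Dupraz} showed that such failures do not alter the limiting error probability of the Gallager-B decoder. Their result is a statement about averages, and it does not say which error patterns are always corrected.

For reliable gates that question has a long history. Zyablov and Pinsker \cite{ZP} proved that bit flipping corrects a linear number of errors for almost all regular codes of left-degree $\gamma\geq5$. Sipser and Spielman \cite{SS} showed that parallel bit flipping corrects fewer than $(1-2\eta)\alpha n$ errors whenever all sets of at most $\alpha n$ variables expand by a factor $(1-\eta)\gamma$, with $\eta<1/4$. Burshtein and Miller \cite{BM} applied expansion to message passing, and Chilappagari \emph{et al.} \cite{CNVM} obtained guarantees from the girth. Chen \emph{et al.} \cite{CCLO} found that expansion can be traded for set size. Combined with \cite{SS}, their trade-off raises the guarantee for reliable bit flipping to about $\alpha n/(8\eta)$. More elaborate algorithms, also on reliable hardware, work for $\eta<1/3$ \cite{Viderman}, or correct about $3\alpha n/(16\eta)$ errors, and somewhat more for small $\eta$ \cite{CCLO}.

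The worst-case guarantee under data-dependent failures is due to Brkic, Ivani\v{s} and Vasi\'c \cite[Theorem~2]{BIV}, see also \cite{BIV2}, and we know of no later improvement. They assume expansion $(7/8+\epsilon)\gamma$ and reliable majority gates, and prove that the majority logic decoder corrects fewer than
\begin{equation}\label{eq:old}
\frac{3(3+8\epsilon)}{32}\,\alpha n-\sqrt2\,|C_{XOR}|
\end{equation}
errors, where $C_{XOR}$ is the set of XOR gates that fail in the first iteration. Compared with the reliable decoder, this result needs more expansion and covers fewer errors.

In this paper we show that neither loss is necessary, and we determine how far the guarantee can go. Under a failure model more general than the one behind \eqref{eq:old}, the same decoder corrects $(\lfloor\alpha n\rfloor-1)/(8\eta)$ errors for every $\eta<1/4$, and each gate of $C_{XOR}$ costs less than $2/\gamma$ errors. We then construct regular expanders on which the decoder fails with perfect gates. They show that our expansion threshold is exact and that the constant $1/8$ is optimal for large degrees.

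The main step is to follow the set of all variables that will be corrupt at any future time, instead of the set that is corrupt now. This set only shrinks, whichever gates fail. Bounding the set of variables that a decoder ever touches is a familiar device for reliable decoders \cite{SS,BM,FGL}, and the edge count we use for it is the usual one in bootstrap percolation. Nested sets are likewise standard in the theory of asynchronous iterations \cite{BT}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:model} describes the gate failures. The guarantees for expanders are proven in Section~\ref{sec:main} and their converse in Section~\ref{sec:converse}. Section~\ref{sec:girth} treats codes of given girth. Section~\ref{sec:num} evaluates the bounds, and Section~\ref{sec:concl} states what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be the Tanner graph of a $(\gamma,\rho)$-regular binary LDPC code, with $\gamma\geq3$, $\rho\geq2$ and a set $V$ of $n$ variable nodes. For $S\subseteq V$, let $\N(S)$ be the set of checks adjacent to $S$, and let $k_c(S)$ be the number of neighbors that a check $c$ has in $S$. The \emph{deficiency} of $S$ is
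\[
\Delta(S)=\gamma|S|-|\N(S)|=\sum_{c\in\N(S)}\big(k_c(S)-1\big).
\]
Adding a variable $v$ to $S$ increases the deficiency by $|\N(v)\cap\N(S)|$.

\begin{definition}[\cite{SS}]
The graph $G$ is a $(\gamma,\rho,\alpha,\delta)$ expander if $|\N(S)|\geq\delta|S|$ for all $S\subseteq V$ with $|S|\leq\alpha n$.
\end{definition}

We write $a=\lfloor\alpha n\rfloor$ and $\kappa=\gamma-\delta$, so that expansion means $\Delta(S)\leq\kappa|S|$ for $|S|\leq a$. We always assume $a\geq2$. Since some two variables share a check, this gives $\kappa\geq1/2$.

The \emph{collision graph} $\Gamma_S$ is a multigraph on $S$, obtained by joining the $k_c(S)$ neighbors of each check $c\in\N(S)$ along a path. It has $\Delta(S)$ edges. A set $T\subseteq S$ spans at most $k_c(T)-1$ edges of the path of $c\in\N(T)$, and so at most $\Delta(T)$ edges in total. The next lemma is the trade-off of Chen \emph{et al.} \cite{CCLO}, stated without an error term.

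\begin{lemma}\label{lem:trade}
In a $(\gamma,\rho,\alpha,\delta)$ expander, every set $S$ of $k\geq a$ variables satisfies $\Delta(S)\leq\kappa k(k-1)/(a-1)$.
\end{lemma}
\begin{IEEEproof}
A uniformly random $a$-subset of $S$ spans $\Delta(S)\,a(a-1)/(k(k-1))$ edges of $\Gamma_S$ on average, and it never spans more than $\kappa a$.
\end{IEEEproof}

We next recall the decoder of \cite{BIV}. A codeword $\mathbf x$ is sent and a word $\mathbf r$ is received. Each variable $v$ holds one bit, initially $r_v$. Put
\[
D=\lfloor\gamma/2\rfloor+1,\qquad d=\gamma+1-D=\lceil\gamma/2\rceil .
\]
Iteration $i=1,2,\ldots$ has two steps.
\begin{itemize}
\item For each check $c$ and each neighbor $v$ of $c$, an XOR gate adds the bits held by the other neighbors of $c$. The result is sent to $v$ as an \emph{estimate} of $x_v$.
\item The majority (MAJ) gate of $v$ outputs $r_v\oplus1$ if at least $D$ of the $\gamma$ estimates differ from $r_v$, and outputs $r_v$ otherwise. This output is the new bit of $v$.
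\end{itemize}
Thus a fault-free MAJ gate gives a wrong bit exactly when it receives at least $D$ wrong estimates, if $r_v=x_v$, or at least $d$ wrong estimates, if $r_v\neq x_v$.\footnote{For odd $\gamma$, the threshold printed in \cite[Eq.~(1)]{BIV} is one more than a strict majority, while the error rate analysis of that paper uses the strict majority. Theorem~\ref{thm:main} also holds for the printed rule, with $D=(\gamma+3)/2$, $d=(\gamma-1)/2$ and $\gamma\geq5$. Its proof uses only $d+D=\gamma+1$ and $d\leq D\leq2d$.}

A variable is \emph{corrupt} if its bit differs from $x_v$. Let $V_i$ be the set of corrupt variables at the start of iteration $i$, so that $V_1$ is the channel error pattern. The decoder \emph{corrects} the received word within $I$ iterations if $V_i=\emptyset$ for all $i>I$.

\section{Data-Dependent Gate Error Model}\label{sec:model}

\subsection{Failures with Finite Memory}

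The \emph{fault-free output} of a gate in an iteration is the value of its function on the inputs that it actually receives. The gate \emph{fails} if it delivers the other value. Fix an integer $M\geq1$. We allow every pattern of failures that obeys the following two rules in the iterations $i\geq M$.
\begin{itemize}
\item An XOR gate does not fail in iteration $i$ if it had the same input vector in all of the iterations $i-M+1,\ldots,i$.
\item In iteration $i$, a MAJ gate delivers its fault-free output from one of the iterations $i-M+1,\ldots,i$.
\end{itemize}
The failures may be chosen by an adversary, and their number is not limited.

In the iterations $i<M$ a gate is still influenced by the previously decoded word, and we impose no rule. We call the failures in these iterations \emph{inherited}. Let $C_{XOR}$ be the set of XOR gates with an inherited failure, and let $C_{MAJ}$ be the set of variables whose MAJ gates have one. Our bounds are stated in terms of the \emph{load}
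\begin{equation}\label{eq:load}
w=|V_1|+|C_{MAJ}|+\frac{|C_{XOR}|}{D}.
\end{equation}
If the first iterations are clocked slowly enough, as suggested in \cite{BIV}, then $w=|V_1|$.

The next lemma contains all that we need from the model.

\begin{lemma}\label{lem:cause}
(a) Let $v\in V_{i+1}$, and suppose that $i\geq M$ or $v\notin C_{MAJ}$. Then the fault-free output of the MAJ gate of $v$ is wrong in some iteration $j$ with $\max\{1,i-M+1\}\leq j\leq i$.

(b) Suppose that $c$ sends a wrong estimate to $v$ in iteration $j$. Then either $j<M$ and the sending gate is in $C_{XOR}$, or $c$ has a neighbor $u\neq v$ such that $u\in V_l$ for some $l$ with $\max\{1,j-M+1\}\leq l\leq j$.
\end{lemma}
\begin{IEEEproof}
Part (a) is the second rule if $i\geq M$. If $i<M$, the gate does not fail and we take $j=i$. In part (b), if the gate does not fail, then one of its inputs is wrong in iteration $j$, because $\mathbf x$ satisfies the check $c$. If it fails and $j<M$, it is in $C_{XOR}$. If it fails and $j\geq M$, then one of its inputs took both values during the iterations $j-M+1,\ldots,j$, and one of these values was wrong.
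\end{IEEEproof}

\subsection{Relation to the Gate-Output Switching Model}

The bound \eqref{eq:old} was proven in the gate-output switching (GOS) model. There a gate fails with some probability $\bar\varepsilon$ when its fault-free output differs from the preceding fault-free output, and never fails otherwise. A GOS gate of either type obeys our rules with $M=2$, and $C_{XOR}$ is then the set that appears in \eqref{eq:old}. Our first rule also admits glitches, in which the inputs of an XOR gate change but its fault-free output does not.

It is remarked in \cite{BIV} that no guarantee is possible with faulty MAJ gates, because they can cancel every correction. This is so for a gate that may keep an outdated value forever. A GOS gate, however, cannot fail twice in a row on the same fault-free output, and the results below cover it.

\section{Guaranteed Error Correction on Expanders}\label{sec:main}

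We now state the main result. Its expansion condition reads $\delta>3\gamma/4$ for even $\gamma$, and $\delta>(3\gamma-1)/4$ for odd $\gamma$.

\begin{theorem}\label{thm:main}
Consider a $(\gamma,\rho,\alpha,\delta)$ expander with $\delta>\gamma-d/2$. Under any failures allowed in Section~\ref{sec:model}, the majority logic decoder corrects the received word whenever
\begin{equation}\label{eq:R}
w\leq R:=\frac{(\gamma+1)(\lfloor\alpha n\rfloor-1)}{8(\gamma-\delta)} .
\end{equation}
It does so within $O(M\log n)$ iterations, where the constant depends only on $\gamma$ and $\delta$.
\end{theorem}

The proof rests on a lemma about the sets
\[
U_i=\bigcup_{l\geq i}V_l,\qquad U_1\supseteq U_2\supseteq\cdots .
\]
Let $\omega_s\leq|C_{XOR}|$ be the largest number of gates of $C_{XOR}$ that send their estimates into one set of at most $s$ variables.

\begin{lemma}\label{lem:key}
Let $s$ be a positive integer such that $\Delta(S)<d|S|/2$ for every nonempty $S\subseteq V$ with $|S|\leq s$. Suppose that
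\begin{equation}\label{eq:cond}
|V_1|+|C_{MAJ}|+\frac{\omega_s}{D}\leq\Big(1-\frac{d}{2D}\Big)s .
\end{equation}
Then $|U_1|<s$, and for every $i\geq1$
\begin{equation}\label{eq:contract}
|U_{i+2M-1}|\leq\frac{2}{d}\,\Delta(U_i).
\end{equation}
In particular, the decoder corrects the received word.
\end{lemma}
\begin{IEEEproof}
Let $Z=V_1\cup C_{MAJ}$. List the variables of $Z\cup U_1$, starting with those of $Z$ and continuing in the order in which the others first become corrupt. Ties are broken arbitrarily.

Consider a listed variable $v\notin Z$ that first appears in $V_{i+1}$. Since $r_v=x_v$, Lemma~\ref{lem:cause}(a) shows that $v$ received at least $D$ wrong estimates in some iteration $j\leq i$. By Lemma~\ref{lem:cause}(b), each of them came from a gate of $C_{XOR}$ or from a check adjacent to a variable of $V_1\cup\cdots\cup V_i$. All such variables precede $v$ in the list. If $b_v$ gates of $C_{XOR}$ send estimates to $v$, then adding $v$ to its predecessors therefore increases the deficiency by at least $D-b_v$.

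Suppose that the list has at least $s$ entries, and let $P$ consist of the first $s$. By \eqref{eq:cond} we have $|Z|<s$, and
\[
\Delta(P)\geq\sum_{v\in P\setminus Z}(D-b_v)\geq D(s-|Z|)-\omega_s\geq\frac{ds}{2}.
\]
This contradicts the choice of $s$. Hence $|U_1|<s$.

Now let $v\in U_{i+2M-1}$, say $v\in V_{i'+1}$ with $i'\geq i+2M-2\geq M$. By Lemma~\ref{lem:cause}(a), $v$ received at least $d$ wrong estimates in an iteration $j\geq i+M-1\geq M$. By Lemma~\ref{lem:cause}(b), each check that sent one has a neighbor $u\neq v$ in some $V_l$ with $l\geq j-M+1\geq i$. Both $u$ and $v$ lie in $U_i$, so $v$ has at least $d$ checks with $k_c(U_i)\geq2$. Counting the edges between these checks and $U_{i+2M-1}\subseteq U_i$ gives
\[
d\,|U_{i+2M-1}|\leq\sum_{c:\,k_c(U_i)\geq2}k_c(U_i)\leq2\sum_{c\in\N(U_i)}\big(k_c(U_i)-1\big)=2\Delta(U_i),
\]
which is \eqref{eq:contract}. Since $|U_i|<s$, the right side of \eqref{eq:contract} is smaller than $|U_i|$ unless $U_i$ is empty. The sets $U_i$ are therefore eventually empty.
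\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Put $\lambda=2\kappa/d<1$, $s_0=(a-1)/\lambda$ and $s=\lceil s_0\rceil\geq a$. Let $S$ be a set of $k$ variables, $1\leq k\leq s$. If $k\leq a$, then $\Delta(S)\leq\kappa k<dk/2$. If $k>a$, then $k-1<s_0$, and Lemma~\ref{lem:trade} gives
\begin{equation}\label{eq:big}
\Delta(S)\leq\frac{dk}{2}\cdot\frac{k-1}{s_0}<\frac{dk}{2}.
\end{equation}
So $s$ satisfies the hypothesis of Lemma~\ref{lem:key}. The inequality $2d(2D-d)\geq D(d+D)$ is equivalent to $(D-d)(2d-D)\geq0$, which holds. Since $d+D=\gamma+1$, it follows that
\begin{equation}\label{eq:sR}
\Big(1-\frac d{2D}\Big)s\geq\frac{d(2D-d)}{D}\cdot\frac{a-1}{4\kappa}\geq R .
\end{equation}
Thus \eqref{eq:R} implies \eqref{eq:cond}, and the word is corrected.

To count the iterations, let $u_t=|U_{1+t(2M-1)}|$. We may assume $u_0>0$. Then $u_0<s_0$ and $u_1\leq u_0-1$, so $u_1/s_0\leq e^{-1/s_0}$. While $u_t>a$, Eqs.~\eqref{eq:contract} and \eqref{eq:big} give $u_{t+1}/s_0\leq(u_t/s_0)^2$. Hence $u_t>a$ with $t\geq1$ implies
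\[
\lambda<u_t/s_0\leq\exp(-2^{t-1}/s_0),
\]
which forces $t=O(\log n)$. Once $u_t\leq a$, we have $u_{t+1}\leq\lambda u_t$, and $O(\log n)$ further steps reach zero.
\end{IEEEproof}

For $\delta=(7/8+\epsilon)\gamma$ we get $R>(a-1)/(1-8\epsilon)$. For large $n$ this is more than $32/9$ times the first term of \eqref{eq:old}, and the ratio is unbounded as $\epsilon\to1/8$. The coefficient of $|C_{XOR}|$ drops from $\sqrt2$ to $1/D<2/\gamma$.

The range of degrees also grows. Expanders with constant $\alpha$ and large $n$ exist for every $\kappa>1$ (see Appendix~A). They do not exist for $\kappa<1$, since the $O(\log n)$ variables of a shortest cycle have $\Delta(S)\geq|S|$. Consequently, Theorem~\ref{thm:main} yields a linear number of errors for all $\gamma\geq5$, while \eqref{eq:old} does so only for $\gamma\geq9$.

When a constant fraction of the XOR gates switches between two words, the GOS model produces $\Theta(\bar\varepsilon\gamma n)$ inherited failures. The bound \eqref{eq:old} is then empty unless $\bar\varepsilon=O(\alpha/\gamma)$. Random failures are spread over many variables, and Lemma~\ref{lem:key} lets us drop the assumption on $|C_{XOR}|$ in this case. Let $\mathrm{KL}(q\|p)=q\ln\frac qp+(1-q)\ln\frac{1-q}{1-p}$.

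\begin{corollary}\label{cor:random}
In Theorem~\ref{thm:main}, let $M=2$ and $C_{MAJ}=\emptyset$, and let the XOR gates fail independently in the first iteration, each with probability at most $\bar\varepsilon$. Suppose that $\bar\varepsilon<q<1/4$ and $\gamma\,\mathrm{KL}(q\|\bar\varepsilon)\geq2+\ln(n/a)$. Then any given pattern of at most $(1-4q)R$ errors is corrected with probability at least $1-e^{-a}$, even if the later failures are adversarial.
\end{corollary}
\begin{IEEEproof}
Take $s$ as in the proof of Theorem~\ref{thm:main}. We have $a\leq s<n$, because $\Delta(V)\geq\gamma n/2$. A set of $s$ variables is fed by $\gamma s$ gates, so the Chernoff and union bounds give
\[
\Pr\{\omega_s\geq q\gamma s\}\leq(en/s)^s e^{-\gamma s\,\mathrm{KL}(q\|\bar\varepsilon)}\leq e^{-a}.
\]
Outside this event, $\omega_s/D\leq2qs\leq4q(1-d/(2D))s$. Together with \eqref{eq:sR}, this gives \eqref{eq:cond}.
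\end{IEEEproof}

If $\kappa$ stays fixed while $\gamma$ grows, Lemma~\ref{lem:trade} is no longer sharp, and even more errors are corrected.

\begin{theorem}\label{thm:small}
For every $\kappa>1$ there are constants $K$ and $\gamma_0$ with the following property. Consider a $(\gamma,\rho,\alpha,\gamma-\kappa)$ expander with $\gamma\geq\gamma_0$ and $a\geq\gamma^{\kappa/(\kappa-1)}$. Under any failures allowed in Section~\ref{sec:model}, the decoder corrects the received word whenever
\[
w\leq a\,\gamma^{\kappa/(\kappa-1)}(\ln\gamma)^{-K}.
\]
\end{theorem}
\begin{IEEEproof}
We use a theorem of Janzer, Sudakov and Tomon, in the form proven in \cite[Section~2.5]{JST}. For every $\kappa>1$ there is a $K_0>0$ such that the following holds for all large $h$. A simple graph with $N\geq h^{\kappa/(\kappa-1)}$ nodes and average degree at least $h$ contains a set $T$ of at most $Nh^{-\kappa/(\kappa-1)}(\ln h)^{K_0}$ nodes that spans more than $\kappa|T|$ edges.

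Let $\gamma$ be large and put $h=d/(2\kappa)$, so that $1<\gamma/(4\kappa)\leq h\leq\gamma$. Suppose that $S\neq\emptyset$ and $\Delta(S)\geq d|S|/2$. Then $|S|>a$ by expansion. Two variables are joined by at most $2\kappa$ edges of $\Gamma_S$, so the underlying simple graph has average degree at least $h$. The set $T$ given by the quoted theorem has $\Delta(T)>\kappa|T|$, and hence $|T|>a$. It follows that $|S|>a\,h^{\kappa/(\kappa-1)}(\ln h)^{-K_0}$.

Lemma~\ref{lem:key} therefore applies with $s$ equal to the integer part of this bound, and it covers every load $w\leq s/2$. For large $\gamma$ we may take $K=K_0+1$.
\end{IEEEproof}

\section{Limits of Guaranteed Error Correction}\label{sec:converse}

In this section we show that the preceding bounds are close to the truth even for a decoder with perfect gates. For $1<\kappa<d/2$, call a number $\mu$ \emph{admissible} if
\begin{equation}\label{eq:mu1}
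\kappa>\sqrt{D-1}\quad\text{and}\quad\mu=\frac{D-2\sqrt{D-1}}{4(\kappa-\sqrt{D-1})},
\end{equation}
or if, for some $y$ with $0<y\leq1-1/\kappa$,
\begin{equation}\label{eq:mu2}
\frac{3eD}{2\kappa}\,y^{\kappa-1}e^{\kappa(1-y)}\leq1\quad\text{and}\quad\mu=\frac{D}{4\kappa y}.
\end{equation}

\begin{theorem}\label{thm:converse}
Fix $\gamma\geq5$, $\rho\geq2$ and $\delta=\gamma-\kappa$ with $\kappa>1$. Each of the following statements holds for all sufficiently small $\alpha>0$ and all sufficiently large $n$ with $\rho\mid\gamma n$.

(a) Let $\delta\leq\gamma-d/2$ and fix $g$. There is a $(\gamma,\rho,\alpha,\delta)$ expander of length $n$ and girth at least $g$ on which the decoder with perfect gates fails on a pattern whose weight depends only on $\gamma$ and $g$.

(b) Let $\delta>\gamma-d/2$, fix an admissible $\mu$, and put $m=\lceil\mu a\rceil$. There is a $(\gamma,\rho,\alpha,\delta)$ expander of length $n$ on which the decoder with perfect gates fails on a pattern of $m$ errors. More generally, for each $j=0,\ldots,m$, it fails on a pattern of $m-j$ errors when $Dj$ suitable XOR gates fail in the first iteration and no other failure occurs.
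\end{theorem}

Harmful configurations were planted in Tanner graphs by Chilappagari \emph{et al.} \cite{CNVM}, whose trapping sets underlie part (a), and by Chen \emph{et al.} \cite{CCLO}, who bounded the minimum distance. The following lemma plants a configuration of linear size while preserving regularity, girth and expansion. We write $e_H(X)$ for the number of edges of $H$ spanned by $X$.

\begin{lemma}\label{lem:embed}
Fix $\gamma\geq3$, $\rho\geq2$, $\kappa>1$ and $g$. There is a $\beta>0$ such that the following holds for all large $n$ with $\rho\mid\gamma n$. Let $H$ be a loopless multigraph with maximum degree at most $\gamma$ on a set $W$ of at most $\beta n$ nodes. Then there is a $(\gamma,\rho)$-regular Tanner graph of length $n$ with $W\subseteq V$ such that:
\begin{enumerate}
\item[(i)] no check has three neighbors in $W$, and two variables of $W$ share as many checks as there are edges between them in $H$;
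\item[(ii)] every variable outside $W$ has at most one check in $\N(W)$;
\item[(iii)] $\Delta(S)\leq e_H(S\cap W)+\kappa|S\setminus W|$ whenever $|S|\leq\beta n$;
\item[(iv)] the girth is at least $g$ if $H$ has no cycle shorter than $g/2$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

\begin{lemma}\label{lem:bip}
Let $\gamma\geq5$, let $\mu$ be admissible and let $m\geq\mu a$. There is a $D$-regular bipartite multigraph $H$ with $m$ nodes on each side such that $e_H(X)\leq\kappa|X|$ whenever $|X|\leq a$.
\end{lemma}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:converse}]
Consider a Tanner graph from Lemma~\ref{lem:embed}, and suppose that $V_1,V_i\subseteq W$ and that no gate fails in iteration $i$. By (i), a variable of $W$ receives one wrong estimate for each edge of $H$ that joins it to $V_i$, and no others. By (ii), every other variable receives at most one wrong estimate, and stays correct because $D\geq2$.

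For part (a), let $H$ be a $d$-regular graph of girth at least $g/2$. Such graphs exist by a theorem of Erd\H{o}s and Sachs, see \cite{EJ}. Since $e_H(X)\leq d|X|/2\leq\kappa|X|$, property (iii) gives the required expansion for $\alpha\leq\beta$. If $V_1=W$, each variable of $W$ receives $d$ wrong estimates and remains corrupt. Thus $V_i=W$ for all $i$.

For part (b), take $H$ from Lemma~\ref{lem:bip}, with sides $A$ and $B$. For small $\alpha$ and large $n$ we have $\alpha\leq\beta$ and $2m\leq\beta n$, so Lemma~\ref{lem:embed} applies and (iii) gives the required expansion. Let $V_1=A$. Each variable of $B$ receives $D$ wrong estimates, and each variable of $A$ receives none, so $V_2=B$. In the same way $V_3=A$, and the decoder alternates between the two sets forever.

Finally, remove $j$ variables from $V_1=A$. In the first iteration, let the $Dj$ gates fail that send estimates to $B$ from the checks shared with the removed variables. All variables of $B$ again receive $D$ wrong estimates, so $V_2=B$ and the same alternation follows.
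\end{IEEEproof}

The failures used in the last step can occur in the GOS model, for example when $\rho$ is even and the previous word was the complement of $\mathbf x$. Every pattern in part (b) has load exactly $m$, so the same bound applies to every division of the load between channel errors and inherited XOR failures.

We now compare the two sides. Let $\mu^-$ be the coefficient of $\alpha n$ guaranteed by Theorems~\ref{thm:main} and \ref{thm:small} as $n\to\infty$, and let $\mu^+$ be the least admissible $\mu$. For small $\alpha$, the best possible coefficient lies between $\mu^-$ and $\mu^+$, both for faulty and for perfect gates.

\begin{corollary}\label{cor:tight}
Let $1<\kappa<d/2$.
\begin{enumerate}
\item If $\gamma\geq5$ is odd and fixed, and $\kappa$ tends to $d/2$, then $\mu^-$ and $\mu^+$ both tend to $1/2$.
\item If $\gamma\to\infty$ and $\kappa/\ln\gamma\to\infty$, then $\mu^-$ and $\mu^+$ are both $(1+o(1))\gamma/(8\kappa)$.
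\item If $\gamma\to\infty$ and $\kappa\to\infty$ at any rate, then $\mu^+/\mu^-=\gamma^{o(1)}$.
\item If $\gamma\to\infty$ and $\kappa$ is fixed, then $\mu^-$ and $\mu^+$ are both within a factor $(\ln\gamma)^{O(1)}$ of $\gamma^{\kappa/(\kappa-1)}$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Theorem~\ref{thm:main} gives $\mu^-\geq(\gamma+1)/(8\kappa)$. In case 1 we have $D=d\geq3$, so $\sqrt{D-1}<d/2$ and \eqref{eq:mu1} proves the claim.

In case 2 take $y=1-t$ with $t=\sqrt{2\ln(15D)/(\kappa-1)}$. Then $t\geq1/\kappa$ and $t\to0$. Moreover,
\[
(\kappa-1)\ln y+\kappa(1-y)\leq t-(\kappa-1)t^2/2\leq1-\ln(15D),
\]
so \eqref{eq:mu2} holds.

In cases 3 and 4 take $y=(5De^{\kappa})^{-1/(\kappa-1)}$. This choice satisfies $y\leq e^{-\kappa/(\kappa-1)}\leq1-1/\kappa$ and \eqref{eq:mu2}. It gives $\mu^+\leq\frac{D}{4\kappa}(5De^\kappa)^{1/(\kappa-1)}$, which we compare with Theorem~\ref{thm:main} in case 3 and with Theorem~\ref{thm:small} in case 4.
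\end{IEEEproof}

In particular, for fixed $\eta=\kappa/\gamma<1/4$ and large $\gamma$, the optimal guarantee is $(1+o(1))\alpha n/(8\eta)$ with or without gate failures. The advantage of the algorithms in \cite{Viderman,CCLO} thus comes from their decoding rules, and reliable gates alone would not provide it.

\section{Guaranteed Error Correction in Terms of Girth}\label{sec:girth}

The Moore bound is defined by
\[
n_0(d,2j)=2\sum_{i=0}^{j-1}(d-1)^i,\qquad n_0(d,2j+1)=1+d\sum_{i=0}^{j-1}(d-1)^i .
\]
For $\gamma\geq8$ and girth $2g_0$, the guarantee in \cite[Theorem~3]{BIV} is $9n_0(\gamma/4,g_0)/32-\sqrt2|C_{XOR}|$. For reliable gates and $\gamma\geq4$, the guarantee in \cite{CNVM} is $n_0(\gamma/2,g_0)/2$.

\begin{theorem}\label{thm:girth}
Consider a Tanner graph with $\gamma\geq3$ and girth $g=2g_0\geq6$. Under any failures allowed in Section~\ref{sec:model}, the decoder corrects the received word whenever
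\begin{equation}\label{eq:girth}
w\leq\Big(1-\frac{d}{2D}\Big)\big(n_0(d,g_0)-1\big).
\end{equation}
Suppose further that $\gamma\geq5$ is odd, and that either $g=8$, or $g\in\{12,16,24\}$ and $d-1$ is a prime power. Then the largest number of errors corrected on all $(\gamma,\rho)$-regular graphs of girth $g$, in the absence of inherited failures, is exactly $n_0(d,g_0)/2-1$. This value is the same for faulty and for perfect gates.
\end{theorem}
\begin{IEEEproof}
As in \cite{CNVM}, the collision graph $\Gamma_S$ has no cycle shorter than $g_0$. Indeed, the edges of a cycle of length $\ell$ do not all come from one check. Merging consecutive edges that come from the same check gives a closed non-backtracking walk of length at most $2\ell$ in $G$, so $\ell\geq g_0$.

Alon, Hoory and Linial \cite{AHL} proved that a graph with average degree at least $d\geq2$ and girth at least $g_0$ has at least $n_0(d,g_0)$ nodes. Hence $\Delta(S)<d|S|/2$ for $1\leq|S|<n_0(d,g_0)$. Lemma~\ref{lem:key} with $s=n_0(d,g_0)-1$ proves \eqref{eq:girth}.

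In the listed cases $D=d$ and $n_0(d,g_0)$ is even, so \eqref{eq:girth} covers $n_0(d,g_0)/2-1$ errors. There is also a $d$-regular bipartite graph $H$ of girth $g_0$ with $n_0(d,g_0)/2$ nodes on each side. It is $K_{d,d}$, or the incidence graph of a projective plane, generalized quadrangle or generalized hexagon of order $d-1$ \cite{EJ}. Embed $H$ by Lemma~\ref{lem:embed}. The resulting graph has girth $g$, and one side of $H$ starts the alternation in the proof of Theorem~\ref{thm:converse}(b).
\end{IEEEproof}

The agreement between faulty and perfect decoders concerns guarantees over a class of graphs. It does not hold pattern by pattern. For an example, let $\gamma=5$ and embed the Petersen graph. Let $B$ be an independent set of four nodes, and let $V_1$ consist of the other six, each of which has two neighbors in $B$ and one in $V_1$. Perfect gates give $V_2=B$ and $V_3=\emptyset$. Now let the XOR gates that sent wrong estimates to these ten variables in the first iteration fail to switch in the second. Each of the ten then receives three wrong estimates, and all ten stay corrupt forever.

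\section{Numerical Results}\label{sec:num}

\subsection{Expander Codes}

Table~\ref{tab} evaluates the bounds for $n\to\infty$ without inherited failures. A dash means that the expansion is too small for the result to apply. The last column uses \eqref{eq:mu1}. The upper and lower bounds are closest when $\delta$ is near the threshold or when $\gamma-\delta$ is large.

\begin{table}[h]
\centering
\caption{Number of errors divided by $\alpha n$}
\label{tab}
\begin{tabular}{cc|ccc|c}
\hline
$\gamma$ & $\delta$ & \cite{BIV} (faulty) & \cite{SS} (perfect) & Theorem~\ref{thm:main} (faulty) & Theorem~\ref{thm:converse} (upper bound)\\
\hline
5 & 3.51 & -- & -- & 0.503 & 0.566\\
15 & 11.5 & -- & 0.533 & 0.571 & 0.793\\
101 & 81 & -- & 0.603 & 0.637 & 0.713\\
101 & 91 & 0.300 & 0.801 & 1.275 & 3.147\\
1001 & 901 & 0.300 & 0.800 & 1.252 & 1.470\\
\hline
\end{tabular}
\end{table}

\subsection{Codes of Given Girth}

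For $g=12$ and $\gamma=12$, the example in \cite{BIV} guarantees the correction of $7$ errors, while Theorem~\ref{thm:girth} guarantees $34$. For $g=12$ and $\gamma=5,9,11$, Theorem~\ref{thm:girth} gives the exact values $6$, $20$ and $30$. The bound of \cite{CNVM}, which assumes perfect gates, gives $4$, $16$ and $25$ in these three cases.

\section{Conclusion}\label{sec:concl}

Data-dependent failures of XOR and MAJ gates do not change the expansion that majority logic decoding needs. For every $\gamma\geq5$ the threshold is $\gamma-\lceil\gamma/2\rceil/2$. Above it, the faulty and the perfect decoder have the same optimal guarantee, to the precision stated in Corollary~\ref{cor:tight}. Only failures inherited from the previous word enter the bounds, and an inherited XOR failure counts as a $1/(\lfloor\gamma/2\rfloor+1)$ fraction of a channel error.

We have not determined the exact coefficient of $\alpha n$ for fixed $\gamma$ and $\delta$, and our converse is proven only for small $\alpha$. Closing this gap appears to require sharp bounds on how sparse the small subgraphs of a regular graph can be. The exact guarantee for the degrees and girths not listed in Theorem~\ref{thm:girth} is also left open, apart from the elementary case of girth six.

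\section*{Appendix A (Proof of Lemma~\ref{lem:embed})}

Choose $\kappa_0$ with $1<\kappa_0<\kappa$, and an integer $L\geq\max\{g,1/(\kappa-\kappa_0)\}$.

\emph{The base graph.} Draw a $(\gamma,\rho)$-regular graph from the configuration model, and expose the $\gamma k$ edges of a set of $k\leq n/(2\rho)$ variables one at a time. Each edge hits a previously hit check with conditional probability at most $2\rho k/n$. The probability that some set of $k\leq\alpha_0n$ variables has deficiency above $\kappa_0k$ is therefore at most
\[
\sum_{1\leq k\leq\alpha_0n}\Big[\frac{en}{k}\,2^\gamma\Big(\frac{2\rho k}{n}\Big)^{\kappa_0}\Big]^k .
\]
This sum tends to zero if $\alpha_0>0$ is small enough. The numbers of cycles of lengths $2,4,\ldots,4L+2$ converge to independent Poisson variables \cite{DB}, so they all vanish with probability bounded away from zero. Hence, for large $n$, there is a graph $G_0$ of girth greater than $4L+2$ whose deficiency function satisfies $\Delta_0(S)\leq\kappa_0|S|$ for $|S|\leq\alpha_0n$.

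\emph{The construction.} Let $\beta=\min\{\alpha_0,(\gamma\rho)^{-2L-1}\}$. At most $(\gamma\rho)^{2L+1}$ variables lie within distance $4L+2$ of a given one. A greedy choice therefore identifies $W$ with a set of variables at pairwise distances greater than $4L+2$. The balls of radius $2L+1$ around them are disjoint trees.

Call the $\gamma|W|$ checks adjacent to $W$ \emph{special}, and call their $(\rho-1)\gamma|W|$ other neighbors \emph{boundary variables}. Each boundary variable has exactly one special check. Let $G^-$ be $G_0$ with $W$ and the special checks deleted.

We form $G$ by reconnecting the special checks. Give each edge of $H$ its own special check, joined to the two ends of the edge. Then complete the degree of each variable of $W$ to $\gamma$, using a new special check for every missing edge. This uses $\gamma|W|-e_H(W)$ special checks in total. Exactly $(\rho-1)\gamma|W|$ places at special checks remain free, and we fill them with the boundary variables, one place each. The graph $G$ is $(\gamma,\rho)$-regular, has no parallel edges, and satisfies (i) and (ii).

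For a boundary variable $y$, let $T_y$ consist of $y$ and the variables below it in its tree. These sets are disjoint, and each has $L$ levels. Therefore
\begin{equation}\label{eq:path}
\text{a path in $G^-$ from $y$ to a variable outside $T_y$ contains at least $L$ variables of $T_y$.}
\end{equation}

\emph{Expansion.} Let $|S|\leq\beta n$, $X=S\cap W$ and $Y=S\setminus W$. The set $X$ has $\gamma|X|-e_H(X)$ neighbors, all of them special. Writing $\N^-$ for neighborhoods in $G^-$, it is enough to prove
\begin{equation}\label{eq:Y}
\gamma|Y|-|\N^-(Y)|\leq\kappa|Y| .
\end{equation}
Both sides are additive over the connected components of the subgraph of $G^-$ on $Y\cup\N^-(Y)$, so we may assume that this subgraph is connected. If $Y$ contains $b$ boundary variables, the left side of \eqref{eq:Y} is at most $\Delta_0(Y)+b$.

If $Y$ lies inside one set $T_y$, then $Y$ and its checks span a forest in $G_0$. In this case $\Delta_0(Y)\leq|Y|-1$ and $b\leq1$, which gives \eqref{eq:Y}. Otherwise \eqref{eq:path} shows that $|Y\cap T_y|\geq L$ for each boundary variable $y\in Y$. Then $b\leq|Y|/L$, and $\Delta_0(Y)+b\leq(\kappa_0+1/L)|Y|\leq\kappa|Y|$. This proves (iii).

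\emph{Girth.} A cycle of $G$ without special checks lies in $G_0$ and is longer than $g$. A cycle whose variables all lie in $W$ is twice as long as a cycle of $H$. Any other cycle contains a path in $G^-$ between two boundary variables, which are distinct because each has only one special check. By \eqref{eq:path}, such a cycle has length at least $2L\geq g$. This proves (iv).

\section*{Appendix B (Proof of Lemma~\ref{lem:bip})}

Suppose first that \eqref{eq:mu1} holds, and let $\theta=2\sqrt{D-1}<D$. Marcus, Spielman and Srivastava \cite[Theorem~1.1]{MSS} proved that for all $D\geq3$ and all $m$ there is a $D$-regular bipartite multigraph with $m$ nodes on each side whose second largest adjacency eigenvalue is at most $\theta$. Let $|X|=k\leq a$. Splitting the indicator vector of $X$ into its constant part and the orthogonal part gives
\[
2e_H(X)\leq\frac{Dk^2}{2m}+\theta\Big(k-\frac{k^2}{2m}\Big)\leq k\Big(\theta+\frac{D-\theta}{2\mu}\Big)=2\kappa k .
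\]

Suppose next that \eqref{eq:mu2} holds. Let $H$ be the union of $D$ independent uniformly random perfect matchings between the two sides. For $|X|=k\leq a$, put $y_k=Dk/(4m\kappa)\leq y$. The variable $e_H(X)$ is a sum of independent hypergeometric variables, and its mean is at most $Dk^2/(4m)=y_k\kappa k$. The Chernoff bound applies to such sums \cite[Theorem~4]{Hoeffding}, and gives
\[
\Pr\{e_H(X)\geq\kappa k\}\leq\big(y_ke^{1-y_k}\big)^{\kappa k}.
\]
There are at most $(2em/k)^k=(eD/(2\kappa y_k))^k$ sets of size $k$. The function $t^{\kappa-1}e^{\kappa(1-t)}$ increases on $(0,1-1/\kappa]$, so the probability that some set violates the claim is at most
\[
\sum_{k=1}^{a}\Big[\frac{eD}{2\kappa}\,y_k^{\kappa-1}e^{\kappa(1-y_k)}\Big]^k\leq\sum_{k\geq1}3^{-k}<1 .
\]
A suitable $H$ therefore exists.

\begin{thebibliography}{99}

\bibitem{vN} J. von Neumann, ``Probabilistic logics and the synthesis of reliable organisms from unreliable components,'' in \emph{Automata Studies}. Princeton Univ. Press, 1956, pp. 43--98.

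\bibitem{Taylor} M. G. Taylor, ``Reliable information storage in memories designed from unreliable components,'' \emph{Bell Syst. Tech. J.}, vol. 47, 1968.

\bibitem{Kuz} A. V. Kuznetsov, ``Information storage in a memory assembled from unreliable components,'' \emph{Probl. Inf. Transm.}, vol. 9, 1973.

\bibitem{Varshney} L. R. Varshney, ``Performance of LDPC codes under faulty iterative decoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 7, 2011.

\bibitem{CV} S. K. Chilappagari and B. Vasi\'c, ``Reliable memories built from unreliable components based on expander graphs,'' arXiv:0705.0044, 2007.

\bibitem{Amaricai} A. Amaricai \emph{et al.}, ``Probabilistic gate level fault modeling for near and sub-threshold CMOS circuits,'' in \emph{Proc. Euromicro Conf. Digital System Design}, 2014.

\bibitem{Dupraz} E. Dupraz, D. Declercq, and B. Vasi\'c, ``Asymptotic error probability of the Gallager B decoder under timing errors,'' \emph{IEEE Commun. Lett.}, vol. 21, 2017.

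\bibitem{ZP} V. V. Zyablov and M. S. Pinsker, ``Estimation of the error-correction complexity for Gallager low-density codes,'' \emph{Probl. Inf. Transm.}, vol. 11, 1975.

\bibitem{SS} M. Sipser and D. A. Spielman, ``Expander codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, no. 6, pp. 1710--1722, 1996.

\bibitem{BM} D. Burshtein and G. Miller, ``Expander graph arguments for message-passing algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, no. 2, 2001.

\bibitem{CNVM} S. K. Chilappagari, D. V. Nguyen, B. Vasi\'c, and M. W. Marcellin, ``On trapping sets and guaranteed error correction capability of LDPC codes and GLDPC codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 4, 2010; arXiv:0805.2427.

\bibitem{CCLO} X. Chen, K. Cheng, X. Li, and M. Ouyang, ``Improved decoding of expander codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 69, 2023; arXiv:2111.07629.

\bibitem{Viderman} M. Viderman, ``Linear-time decoding of regular expander codes,'' \emph{ACM Trans. Comput. Theory}, vol. 5, no. 3, 2013.

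\bibitem{BIV} S. Brkic, P. Ivani\v{s}, and B. Vasi\'c, ``Majority logic decoding under data-dependent logic gate failures,'' arXiv:1507.07155, July 2015.

\bibitem{BIV2} S. Brkic, P. Ivani\v{s}, and B. Vasi\'c, ``Guaranteed error correction of faulty bit-flipping decoders under data-dependent gate failures,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2016.

\bibitem{FGL} O. Fawzi, A. Grospellier, and A. Leverrier, ``Efficient decoding of random errors for quantum expander codes,'' in \emph{Proc. ACM Symp. Theory of Computing}, 2018; arXiv:1711.08351.

\bibitem{BT} D. P. Bertsekas and J. N. Tsitsiklis, \emph{Parallel and Distributed Computation: Numerical Methods}. Prentice Hall, 1989.

\bibitem{JST} O. Janzer, B. Sudakov, and I. Tomon, ``Small subgraphs with large average degree,'' \emph{Combinatorica}, vol. 44, 2024. Section numbers refer to arXiv:2207.02170.

\bibitem{EJ} G. Exoo and R. Jajcay, ``Dynamic cage survey,'' \emph{Electron. J. Combin.}, Dynamic Survey DS16.

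\bibitem{AHL} N. Alon, S. Hoory, and N. Linial, ``The Moore bound for irregular graphs,'' \emph{Graphs Combin.}, vol. 18, pp. 53--57, 2002.

\bibitem{DB} A. Dehghan and A. H. Banihashemi, ``On the Tanner graph cycle distribution of random LDPC, random protograph-based LDPC, and random quasi-cyclic LDPC code ensembles,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018; arXiv:1701.02379.

\bibitem{MSS} A. W. Marcus, D. A. Spielman, and N. Srivastava, ``Interlacing families IV: Bipartite Ramanujan graphs of all sizes,'' \emph{SIAM J. Comput.}, vol. 47, 2018; arXiv:1505.08010.

\bibitem{Hoeffding} W. Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol. 58, pp. 13--30, 1963.

\end{thebibliography}

\end{document}
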